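\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Picard's theorem for universal Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be holomorphic on a simply connected domain $\Omega$ and have a
universal Taylor series in the sense of Nestoridis. We prove, with no
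assumption on $\partial\Omega$, that near each boundary point $f$ takes every
complex value with at most one exception. For the disc, and after conformal
mapping for any Jordan domain, the same happens in every Stolz angle of
opening greater than $\pi/3$ at all boundary points but at most one, and in
every angle at the points outside a $\sigma$-porous set. We also determine
exactly which simply connected domains have the angular property almost
everywhere.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\neq\CC$ is a simply connected domain and $\xi\in\Omega$.
We write $S_N(f,\xi)$ for the $N$th Taylor polynomial about $\xi$ of a
holomorphic function $f$ on $\Omega$. A compact subset of
$\CC\setminus\Omega$ will be called \textit{admissible} if its complement is
connected. The function $f$ has a \textit{universal Taylor series}, written
$f\in\UU(\Omega,\xi)$, if on each admissible set every polynomial is the
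uniform limit of a subsequence of $(S_N(f,\xi))$. In the sense of Baire
category, most holomorphic functions on $\Omega$ are of this kind
\cite{Ne}, \cite{MN}.

Much of the work on these functions asks how far their boundary points
resemble essential singularities. Let us say that a function has the
\textit{Picard property} on a set if it takes every complex value, with at
most one exception, infinitely often there. Universal Taylor series on the
unit disc $\DD$ have this property on $\DD$ \cite{CM}, \cite{Me}, and Gardiner
and Khavinson \cite{GK} proved that they have it near each point of the unit
circle $\TT$. For a general domain, Gardiner \cite{G13} obtained the weaker
conclusion that the values omitted near a boundary point form a polar set.

\begin{problem}\label{P1}
For an arbitrary simply connected domain $\Omega$, does every
$f\in\UU(\Omega,\xi)$ have the Picard property near every boundary point?
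\end{problem}

Angular behaviour was investigated by Gardiner in \cite{G14}, which is the
starting point of this paper. He showed that, if $f\in\UU(\DD,0)$, then almost
every $\zeta\in\TT$ is a Plessner point: each Stolz angle at $\zeta$ has dense
image. Extensions and refinements are due to Gardiner and Manolaki \cite{GM1},
\cite{GM2}, \cite{GM3}. These results do not give the Picard property. Indeed,
the modular function has Plessner points almost everywhere and omits two
values. (See \cite{Iv} for recent work on ranges at Plessner points.)

\begin{problem}\label{P2}
Do universal Taylor series have the Picard property in angles? If so, at which
points, and for which domains?
\end{problem}

The answer to Problem \ref{P1} is positive. Let $\HH=\{w=x+iy:y>0\}$ and
$F^{\#}=|F'|/(1+|F|^2)$. Recall that $f$ is \textit{normal} on a simply
connected domain $V$ if $y\,(f\circ\varphi)^{\#}$ is bounded for a conformal
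map $\varphi$ of $\HH$ onto $V$. By Montel's theorem, a holomorphic function
that omits two values is normal.

\begin{theorem}\label{all}
Let $f\in\UU(\Omega,\xi)$, let $D$ be an open disc that meets
$\partial\Omega$, and let $V$ be any component of $\Omega\cap D$. Then $f$ is
not normal on $V$, and $f$ has the Picard property on $V$.
\end{theorem}

By an \textit{angle} at $\zeta\in\TT$ we mean an open triangle with one vertex
at $\zeta$ and the other two in $\DD$. It is a \textit{Stolz angle} if it is
symmetric about the radius to $\zeta$. We call $\zeta$ an \textit{angular
Picard point} of a holomorphic function $F$ on $\DD$ if $F$ has the Picard
property on every angle at $\zeta$. We call it a \textit{Borel point} if, more
strongly, for every angle $\Delta$ at $\zeta$ and every $a\in\CC$ with at most
one exception,
\[
\sum_{w\in\Delta,\ F(w)=a}|w-\zeta|^{p}=\infty\qquad\text{for all }p>0.
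\]
A subset $E$ of $\RR$ is \textit{porous at} $x$ if, for some $c>0$ and
arbitrarily small $t$, the set $(x-t,x+t)\setminus E$ contains an interval of
length $ct$. It is \textit{$\sigma$-porous} if it is a countable union of sets
that are porous at each of their points. The same terms apply on $\TT$. Such
sets have measure zero and are of first category.

\begin{theorem}\label{ang}
Let $\Omega$ be a Jordan domain, let $\varphi$ map $\DD$ conformally onto
$\Omega$, and let $f\in\UU(\Omega,\xi)$.\newline
(i) For all $\zeta\in\TT$, with at most one exception, $f\circ\varphi$ has the
Picard property on every Stolz angle at $\zeta$ of opening greater than
$\pi/3$.\newline
(ii) Every point of $\TT$ outside a $\sigma$-porous set is a Borel point of
$f\circ\varphi$.
\end{theorem}

For $\Omega=\DD$, part (ii) contains both the Plessner theorem of \cite{G14}
and the Picard theorem of \cite{GK}. Angles cannot be replaced by radii, since
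a universal Taylor series may have finite radial limits on a prescribed closed
nowhere dense set \cite{Co}.

In contrast to Theorem \ref{all}, the angular result depends on the domain.
Given a conformal map $\varphi$ of $\DD$ onto $\Omega$, we call an open arc
$I\subset\TT$ \textit{admissible} if some admissible compact set contains all
the cluster values of $\varphi$, taken in the Riemann sphere, at the points of
$I$.

\begin{theorem}\label{iff}
For any simply connected domain $\Omega\ne\CC$ the following are
equivalent:\newline
(a) for every $f\in\UU(\Omega,\xi)$, almost every point of $\TT$ is an angular
Picard point of $f\circ\varphi$;\newline
(b) almost every point of $\TT$ lies in an admissible arc.\newline
Whether or not these hold, both conclusions of Theorem \ref{ang} are valid on
each admissible arc.
\end{theorem}

Condition (b) can fail. If $(\zeta_j)_{j\ge1}$ is dense in $\TT$, then the
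starlike map $\varphi(w)=w\prod_j(1-\overline{\zeta}_jw)^{-2^{1-j}}$ is
unbounded near every point of $\TT$, and so has no admissible arcs.

The positive angular results rest on a theorem that does not involve
universality. Let
\[
\Delta_\theta(x)=\{w\in\HH:|\arg(w-x)-\pi/2|\le\theta/2\}\qquad(x\in\RR).
\]
We call $x$ a \textit{tame point} of a holomorphic function $F$ on $\HH$ if
there exist $\theta\in(\pi/3,\pi)$ and $0<q<2\pi/(\pi-\theta)$ such that
\[
\log^+|F(w)|=O(|w-x|^{-q})\qquad(w\to x,\ w\in\Delta_\theta(x)).
\]

\begin{theorem}\label{key}
Let $F$ and $g_k$ $(k\ge1)$ be holomorphic on $\HH$, let $N_k\to\infty$, and
let $I\subset\RR$ be an open interval. Suppose that:\newline
(a) for each compact set $L\subset\HH$ there exists $c>0$ such that
$|F-g_k|\le e^{-cN_k}$ on $L$ for all large $k$;\newline
(b) $\limsup_{w\to x}|g_k(w)|\le1$ for all $x\in I$ and all $k$;\newline
(c) each point of $I$ has a neighbourhood $U$ with
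$\sup_{U\cap\HH}\log^+|g_k|=o(N_k)$.\newline
If $x_1<x<x_2$, where $x_1,x_2\in I$ are tame points of $F$, then $(g_k)$ is
uniformly bounded near $x$, and $\limsup_{w\to x}|F(w)|\le1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ be any holomorphic function on $\DD$, and suppose that a subsequence
of $(S_N(f,0))$ is uniformly bounded on an open arc $I\subsetneq\TT$. Then
there is an open subarc $J$ of $I$, possibly empty, such that $f$ is bounded
near each point of $J$, and the following hold. At all but at most two points
of $I\setminus J$, the function $f$ has the Picard property on every Stolz
angle of opening greater than $\pi/3$. All points of $I\setminus J$ outside a
$\sigma$-porous set are Borel points of $f$.
\end{corollary}

The plan of passing a bound from $f$ to its partial sums at two boundary
points, and then using the maximum principle between them, comes from
\cite{G14} (see also \cite{GM2}, and \cite{CMM} for dilates). There
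$\log|f|$ must have a positive harmonic majorant outside a minimally thin set.
Omitting two values gives no such majorant. Theorem \ref{key} needs
information only in an angle, and allows growth of any finite order if the
angle is wide enough. We do not examine whether $\pi/3$ can be lowered, but we
show that the exceptional point in Theorem \ref{ang}(i) can occur.

\begin{proposition}\label{ex}
Given a Stolz angle at $1$, there exists $f\in\UU(\DD,0)$ that omits the
values $0$ and $1$ there.
\end{proposition}

Theorem \ref{all} needs a different argument, because there may be no
admissible arc. We show that the part of the boundary where the partial sums
are uncontrolled has small Hausdorff content in a very small dimension. A
normal function $f$ would then be small on horizontal lines close to the
boundary, apart from certain holes, and we prove that this forces $f\equiv0$.
This is done in Section 2. Theorem \ref{key} is proved in Section 3, and the
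other results in Section 4.

\section{Proof of Theorem \protect\ref{all}}

Let $D(z,r)$ be the open disc of centre $z$ and radius $r$, and let
$\omega(w,E)$ be the harmonic measure of $E\subset\RR$ at $w\in\HH$. We will
use Hayman's theorem that a normal holomorphic function $F$ on $\DD$ satisfies
$\log^+|F(z)|\le C/(1-|z|)$ (see Chapter 6 of \cite{Ha}). For a normal
function on $\HH$ it gives
\begin{equation}\label{hay}
\log^+|F(w)|\le C/y
\end{equation}
on any given bounded subset of $\HH$.

Our first lemma is a form of the known link between universality and Ostrowski
gaps (compare \cite{MN}, \cite{MVY}).

\begin{lemma}\label{sub}
Let $f\in\UU(\Omega,\xi)$ and let $K$ be admissible. There is a subsequence
$P_k=S_{N_k}(f,\xi)$ such that:\newline
(i) $P_k\to0$ uniformly on $K$;\newline
(ii) $N_k^{-1}\log^+|P_k|\to0$ locally uniformly on $\CC$;\newline
(iii) for each compact set $L\subset\Omega$ there exists $c>0$ such that
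$|f-P_k|\le e^{-cN_k}$ on $L$ for all large $k$.
\end{lemma}

\begin{proof}
If $\Omega$ is unbounded, we fix $b\in\partial\Omega$ and put
$K_k=\overline{D}(b,k)\setminus\Omega$. Otherwise we put $K_k=K\cup[b,b+k]$,
where $b$ is a large positive number. In both cases $K_k$ is admissible,
contains $K$ when $k$ is large, and contains a continuum $L_k$ through $b$ of
diameter at least $k$. We choose an increasing sequence $(N_k)$ such that
$|P_k|\le1/k$ on $K_k$.

The Green function $G_k$ of the exterior of $L_k$, with pole at infinity and
extended by $0$, satisfies the standard estimate
$G_k(z)\le C(\dist(z,L_k)/\diam L_k)^{1/2}$. Bernstein's lemma (Theorem 5.5.7
of \cite{Ra}) gives $\log^+|P_k|\le N_kG_k$, and (ii) follows. Hence the
subharmonic functions $N_k^{-1}\log|f-P_k|$ are at most $o(1)$ on compact
subsets of $\Omega$. By Cauchy's estimates they are eventually at most $-1$ on
a small disc about $\xi$. The two-constants theorem now gives (iii).
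\end{proof}

The next lemma adapts an extremal argument of Lehto and Virtanen \cite{LV} to
a boundary with holes. It is essential that the constants do not depend on the
number of holes.

\begin{lemma}\label{holes}
There is an absolute constant $t_0\in(0,1)$, and for each $M>0$ a number
$\eps_0\in(0,1)$, with the following property. Let $F$ be holomorphic on $\HH$
and continuous on $\HH\cup\RR$, with $yF^{\#}\le M$. Let $J_1,\dots,J_n$ be
open intervals such that $\RR\setminus\bigcup J_j$ is bounded, and suppose
that $|F|\le\eps$ on this set, where $0<\eps\le\eps_0$. Let
\[
W(w)=\sum_{j}\omega(w,J_j)^{1/4}.
\]
Then $|F|\le\eps^{1/2}$ wherever $W\le t_0/2$.
\end{lemma}

\begin{proof}
We first show that, where $W$ is small, it is smaller still nearby. Suppose
that $W(i)\le t_0$, and let $0<\tau<1$. Fix $j$, and write
$\omega_j=\omega(i,J_j)\le t_0^4$ and $J'=J_j\cap[-2,2]$. Then
$|J'|\le5\pi\omega_j$. For $|x|\le1$, the form of the Poisson kernel shows
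that
\[
\omega(x+i\tau,J_j\setminus J')\le5\tau\omega_j,\qquad
\omega(x+i\tau,J')\le\min\Big\{1,\frac{\tau|J'|}{\dist(x,J')^{2}}\Big\}.
\]
Hence, with absolute constants,
\[
\int_{-1}^1\omega(x+i\tau,J_j)^{1/4}dx\le|J'|+C(\tau\omega_j)^{1/4}
\le C'(t_0^3+\tau^{1/4})\,\omega_j^{1/4}.
\]
We fix $t_0$ and $\tau$ so that $C'(t_0^3+\tau^{1/4})\le1/2$. Summing over $j$
we find $x\in[-1,1]$ with $W(x+i\tau)\le W(i)/4$. Harnack's inequality,
applied to each term, then gives
\begin{equation}\label{half}
W\le W(i)/2\quad\text{on }D(x+i\tau,\tau/2).
\end{equation}

The functions satisfying $yF^{\#}\le M$ form a normal family. By the identity
theorem we can therefore choose $\eps_0$ so that any such function which is
bounded by $\eps_0^{1/2}$ on some disc $D(x+i\tau,\tau/2)$, where $|x|\le1$,
satisfies $|F(i)|<1$.

Since $W\ge\omega(\cdot,\bigcup J_j)$, the set $\{W\le t_0\}$ is bounded, and
its closure meets $\RR$ only at points where $|F|\le\eps$. Also, $W$ is
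positive and superharmonic. Thus, if $0<t\le t_0$ and $|F|\le1$ on $\{W<t\}$,
the maximum principle yields
\begin{equation}\label{two}
\log|F|\le(1-W/t)\log\eps\quad\text{on }\{W<t\}.
\end{equation}
The set $Z=\{W\le t_0,\ |F|\ge1\}$ is a compact subset of $\HH$. Suppose that
it is non-empty, and let $t$ be the minimum of $W$ on $Z$. Our hypotheses are
invariant under real translations and dilations, so we may assume that the
minimum is attained at $i$. Then (\ref{two}) applies, and shows that
$|F|\le\eps^{1/2}$ on the disc in (\ref{half}). Hence $|F(i)|<1$, which is a
contradiction. So $Z$ is empty, and the lemma follows from (\ref{two}) with
$t=t_0$.
\end{proof}

We now prove Theorem \ref{all}. The set $\partial V\cap D$ is a non-empty
subset of $\partial\Omega$. If $D_1$ is a small disc centred on this set, then
each component of $V\cap D_1$ is a component of $\Omega\cap D_1$. Normality
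passes to these components, and two values taken only finitely often on $V$
are omitted on them if $D_1$ is small enough. It therefore suffices to obtain
a contradiction when $f$ is normal on $V$ and $\Omega\not\subset\overline D$.
The set $K=\overline D\setminus\Omega$ is then admissible.

Let $(P_k)$ be given by Lemma \ref{sub}, let $\varphi$ map $\HH$ conformally
onto the simply connected domain $V$, and put
\[
F=f\circ\varphi,\qquad g_k=P_k\circ\varphi,\qquad M=1+\sup yF^{\#}.
\]
Let $X$ be the set of $x\in\RR$ at which $\varphi$ has an angular limit
$\varphi(x)$ on $\partial D$. At almost every other point $\varphi$ has an
angular limit in $K\cap D$. There is at least one point $x_0$ of the latter
kind, because a univalent inner function is onto and $V\neq D$.

\medskip\noindent\textit{Step 1: covering $X$.}
Let $s=1/200$, and let $\eta\in(0,1)$ be an absolute constant, to be specified
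in Step 5. We claim that, after replacing $\varphi(w)$ by $\varphi(x_0+rw)$
with $r>0$ small, there are intervals $I_j$ such that
\begin{equation}\label{cover}
X\cap[-2,2]\subset\bigcup_jI_j,\qquad\sum_j|I_j|^s<\eta .
\end{equation}
This is an elementary relative of Beurling's theorem on exceptional sets
\cite{Be}. As $r\to0$, the integral $a$ of $|\varphi'|^2$ over
$(-3,3)\times(0,2)$ tends to $0$, and $\varphi(x+i)$ tends to a fixed point of
$D$, uniformly for $|x|\le2$. For each closed dyadic interval $J\subset[-2,2]$
with $|J|\le1$, let $a(J)$ be the integral of $|\varphi'|^2$ over
$3J\times(|J|/4,2|J|)$. Then $\sum a(J)\le Ca$, and
$|\varphi'|\le Ca(J)^{1/2}/|J|$ on $J\times[|J|/2,|J|]$. Let $(I_j)$ list
those $J$ for which $a(J)>a^{1/2}|J|^s$. Then $\sum|I_j|^s\le Ca^{1/2}$. If
$x\in[-2,2]\setminus\bigcup I_j$, then
\[
\int_0^1|\varphi'(x+iy)|\,dy\le Ca^{1/4}\sum_{n\ge0}2^{-ns/2},
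\]
so $x\notin X$ provided $r$ is small. This proves (\ref{cover}).

From now on $\varphi$ is fixed. We also fix $\eps\in(0,\eps_0/4)$, take $k$
large, and write $g=g_k$ and $N=N_k$. The function $g$ is bounded, and its
boundary values have modulus at most $\eps$ almost everywhere outside $X$. By
Lemma \ref{sub}(ii),
\begin{equation}\label{g}
\log|g|\le\log\eps+\delta N\,\omega(\cdot,X)\quad\text{on }\HH,
\qquad\text{where }0<\delta=\delta_k\to0 .
\end{equation}

\medskip\noindent\textit{Step 2: the holes.}
Let $\rho=N^{-1/12}$ and $h=\rho^4=N^{-1/3}$. We call $I_j$ \textit{long} if
$|I_j|\ge N^{-3}$. There are at most $\eta N^{3s}$ long intervals, and the
others have total length at most $N^{-3(1-s)}\le N^{-2}$. We extend each long
interval by $|I_j|^{1/4}+\rho$ at both ends to obtain an open interval
$I_j^*$. Since $3s<1/48$,
\begin{equation}\label{sum}
\sum_{I_j\text{ long}}|I_j^*|^{1/4}
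\le2\sum_j|I_j|^{1/16}+2\eta N^{3s}\rho^{1/4}\le4\eta .
\end{equation}
Let $x'$ be any point of $[-1/2,1/2]\setminus\bigcup I_j^*$, and consider the
closed triangle
\[
\Theta=\{x+iy:\ y\ge1/N,\ \ |x-x'|+y-1/N\le\rho\}.
\]
All the estimates below are uniform in $x'$. At a point $w=x+iy$ of $\Theta$
the long intervals have total harmonic measure at most
$y\sum|I_j|^{1/2}\le y$. The other intervals contribute at most
$N^{-2}/y\le y$, and $\RR\setminus[-2,2]$ contributes at most $y$. Thus
\begin{equation}\label{om}
\omega(w,X)\le3y\qquad(w\in\Theta).
\end{equation}

\medskip\noindent\textit{Step 3: $F$ is close to $g$ down to height $h$.}
On the rectangle $\{|x|\le\pi/2,\ N^{-1/2}\le y\le1\}$ we have
$\log|F-g|\le CN^{1/2}+\delta N\omega(\cdot,X)$, by (\ref{hay}) and (\ref{g}).
On its top edge $\log|F-g|\le-cN$, by Lemma \ref{sub}(iii). The maximum
principle shows that
\[
\log|F-g|\le CN^{1/2}+\delta N\omega(\cdot,X)
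-cN\cos x\,\frac{\sinh(y-N^{-1/2})}{\sinh1}
\]
on the rectangle. If $w\in\Theta$ and $y\ge h$, then by (\ref{om}) the right
side is at most $CN^{1/2}-c'N^{2/3}$ for large $k$, where $c'>0$. Hence
\begin{equation}\label{close}
|F(w)-g(w)|\le\eps\qquad(w\in\Theta,\ y\ge h).
\end{equation}

\medskip\noindent\textit{Step 4: $g$ is small at height $h$.}
We have $\log|g|\le Cy^{-2}$ on $\Theta$. When $y\ge h$ this follows from
(\ref{close}) and (\ref{hay}). When $y\le h$ it follows from (\ref{g}) and
(\ref{om}), since then $Ny\le y^{-2}$. The same two inequalities show that
$|g|\le\eps e^{3\delta}\le2\eps$ on the base of $\Theta$.

Let $w_\pm$ be the ends of the base, and let $\psi_\pm\in[0,\pi/4]$ be the
angle between the base and the segment $[w_\pm,w]$. The harmonic function
\[
b(w)=\sum_{\pm}|w-w_\pm|^{-2}\sin2\psi_\pm
\]
is non-negative on $\Theta$, and is at least $1/(2y^2)\ge1$ on the two sloping
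sides. Hence $\log|g|\le\log2\eps+C_\eps b$ on $\Theta\setminus\{w_\pm\}$,
where $C_\eps$ does not depend on $k$. Since
$b(x'+ih)\le4h/\rho^3=4\rho\to0$, we get $|g(x'+ih)|\le3\eps$ for large $k$.
By (\ref{close}),
\begin{equation}\label{line}
|F(x'+ih)|\le4\eps\qquad
\Big(x'\in[-1/2,1/2]\setminus\bigcup I_j^*\Big).
\end{equation}

\medskip\noindent\textit{Step 5: conclusion.}
In view of (\ref{line}) we can apply Lemma \ref{holes} to $F(\cdot+ih)$, using
the intervals $I_j^*$, $(-\infty,-1/2)$ and $(1/2,\infty)$. If $0<t<1/4$, then
(\ref{sum}) gives
\[
W\le Ct^{1/4}+4\eta\,t^{-1/4}\quad\text{on }D(it,t/2),
\]
where $C$ is absolute. We take first $t$ and then $\eta$ to be absolute
constants that make the right side at most $t_0/2$. Thus
$|F(w+ih)|\le(4\eps)^{1/2}$ on $D(it,t/2)$ for all large $k$. Letting
$k\to\infty$ and then $\eps\to0$, we see that $F=0$ on this disc. Hence
$f\equiv0$, which contradicts universality. Theorem \ref{all} is proved.

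\section{Proof of Theorem \protect\ref{key}}

The main task is to show that the functions $g_k$ inherit the growth of $F$ at
a tame point.

\begin{lemma}\label{trans}
Assume (a), (b) and (c) of Theorem \ref{key}. Let $x\in I$ be a tame point of
$F$, with parameters $\theta$ and $q$, and let $\pi/3<\theta'<\theta$. Then
there exist $C,r>0$ such that, for all large $k$,
\[
\log^+|g_k(w)|\le C|w-x|^{-q}\qquad(w\in\Delta_{\theta'}(x),\ |w-x|\le r).
\]
\end{lemma}

\begin{proof}
We may take $x=0$, and write $\Delta=\Delta_\theta(0)$,
$\Delta'=\Delta_{\theta'}(0)$ and $N=N_k$. All constants will be independent
of $k$. Let
\[
u=\log|F-g_k|,\qquad v=\log^+|g_k|,\qquad
m(t)=\sup\{v(w):w\in\HH,\ |w|\le t\}.
\]
After a dilation we may assume that $[-1,1]\subset I$, that $m(1)=o(N)$, and
that $\log2+\log^+|F(w)|\le\Phi(|w|)$ for $w\in\Delta$ with $|w|\le1$, where
$\Phi(t)=C_0t^{-q}$. For such $w$,
\begin{equation}\label{uv}
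u(w)\le v(w)+\Phi(|w|),\qquad\text{and}\qquad
v(w)\le\Phi(|w|)\ \text{ if }u(w)\le0 .
\end{equation}
By (a), $u\le-cN$ on $\Delta\cap\{|w|=1\}$ for large $k$. By (b), $v$ tends to
$0$ on $I$, so $m(t)$ is also the supremum of $v$ on the semicircle of radius
$t$.

If $u<0$ on $\Delta'\cap\{|w|\le1\}$, then (\ref{uv}) gives the result.
Otherwise let $w_0$ be a point of largest modulus in this set such that
$u(w_0)\ge0$, and put $T=|w_0|<1$. Then
\begin{equation}\label{mid}
v(w)\le\Phi(|w|)\le\Phi(T)\qquad(w\in\Delta',\ T\le|w|\le1).
\end{equation}
It remains to prove that $m(T)\le C\Phi(T)$, because then
$v(w)\le C\Phi(|w|)$ for $|w|\le T$ as well. Let
\[
\Lambda=\Phi(T)+m(1)T^3 .
\]

The set $\HH\setminus\Delta'$ consists of two sectors of opening
$\gamma=(\pi-\theta')/2<\pi/3$. In either of them let $\psi$ be the angle
measured from the real axis, and put $\tau=(\pi-3\gamma)/2$ and
$\kappa=1/\sin\tau$. The harmonic functions
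$\kappa|w|^{\pm3}\sin(3\psi+\tau)$ lie between $|w|^{\pm3}$ and
$\kappa|w|^{\pm3}$ there. We apply the maximum principle in the parts of these
sectors where $T<|w|<1$, and use (\ref{mid}), to obtain
\begin{equation}\label{m}
m(t)\le\Phi(T)+\kappa\,m(1)t^3+\kappa\,m(T)(T/t)^3\qquad(T\le t\le1).
\end{equation}
If $2\kappa T^3\le1$, we put $t^3=2\kappa T^3$ in (\ref{m}) and use
$m(T)\le m(t)$. If not, we use $m(T)\le m(1)\le2\kappa\,m(1)T^3$. In both
cases
\begin{equation}\label{mT}
m(T)\le C\Lambda .
\end{equation}
It follows from (\ref{uv}), (\ref{m}) and (\ref{mT}) that
\begin{equation}\label{u}
u(w)\le C_1\big(\Lambda+m(1)|w|^3\big)\quad\text{on }
R=\{w\in\Delta:T/2\le|w|\le1\}.
\end{equation}

We now use the smallness of $F-g_k$ on the outer arc of $R$. Let
$\alpha=\arg w-\pi/2$ and $\sigma=\pi/\theta<3$. Since
$\pi/2<3\theta/2<3\pi/2$, the number $\mu=1/|\cos(3\theta/2)|$ is finite.
Consider the harmonic function
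\[
U(w)=C_1(2+\mu)\Lambda+C_1m(1)\frac{|w|^3\cos3\alpha}{\cos(3\theta/2)}
-\frac{cN}{2}\Big(|w|^\sigma-\frac{(T/2)^{2\sigma}}{|w|^{\sigma}}\Big)
\cos\sigma\alpha .
\]
The last term vanishes on the straight sides and the inner arc of $R$, and
(\ref{u}) shows that $U\ge u$ there. On the outer arc
$U\ge-C_1\mu\,m(1)-cN/2\ge-cN\ge u$ when $k$ is large. Hence $u\le U$ on $R$.
In particular,
\[
0\le U(w_0)\le C\Lambda-\tfrac12c\,(1-4^{-\sigma})\cos(\sigma\theta'/2)\,NT^\sigma ,
\]
so that $NT^\sigma\le C_2\Lambda$. As $\sigma<3$ and $m(1)=o(N)$, we deduce
that
\[
m(1)T^3\le\frac{m(1)}{N}\,NT^\sigma\le\frac{\Lambda}{2}
\]
for large $k$. Thus $\Lambda\le2\Phi(T)$, and (\ref{mT}) completes the proof.
\end{proof}

Now let $x_1<x_2$ be tame points in $I$, with parameters $\theta_j$ and $q_j$.
We choose $\theta_j'\in(\pi/3,\theta_j)$ so close to $\theta_j$ that
$\gamma_j=(\pi-\theta_j')/2$ satisfies $q_j\gamma_j<\pi$. Let $\Theta$ be the
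open triangle in $\HH$ with base $[x_1,x_2]$ and with angle $\gamma_j$ at
$x_j$. For large $k$ we have $\log^+|g_k(w)|\le C|w-x_j|^{-q_j}$ on the
sloping side that ends at $x_j$. Near $x_j$ this is Lemma \ref{trans}, and
elsewhere it follows from (a). By (b), each function $\log^+|g_k|$ tends to
$0$ on the closed base. The maximum principle therefore gives
\[
\log^+|g_k(w)|\le C\sum_{j=1}^2|w-x_j|^{-q_j}
\frac{\sin q_j\psi_j}{\sin q_j\gamma_j}\qquad(w\in\Theta),
\]
where $\psi_j$ is the angle between the base and $[x_j,w]$. The right side is
independent of $k$, so it also majorizes $\log^+|F|$. It tends to $0$ at each
point of $(x_1,x_2)$, and Theorem \ref{key} follows.

\section{The remaining proofs}

We pass from $\DD$ to $\HH$ by means of the map $w\mapsto e^{iw}$, which is
conformal along $\RR$. Thus, if $F_0$ is holomorphic on $\DD$, we call
$e^{ix}$ a tame point of $F_0$ when $x$ is a tame point of
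$F(w)=F_0(e^{iw})$. The use of porosity to compare different angles goes back
to Dolzhenko \cite{Do}.

\begin{lemma}\label{val}
Let $F_0$ be holomorphic on $\DD$.\newline
(i) If $\zeta$ is not tame, then $F_0$ has the Picard property on every Stolz
angle at $\zeta$ of opening greater than $\pi/3$.\newline
(ii) The points of $\TT$ that are neither tame points nor Borel points of
$F_0$ form a $\sigma$-porous set.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\HH$ be a small circular sector with vertex $x\in\RR$ and
opening $\theta<\pi$, and let $w=\chi(z)$ map $\DD$ conformally onto $\Sigma$.
Then $1-|z|\le C|w-x|^{\pi/\theta}$ on $\Sigma$, and the two sides are
comparable near $x$ in any strictly narrower sector.

(i) If the conclusion fails at $e^{ix}$, then $F$ omits two values on a
symmetric sector $\Sigma$ with $\theta>\pi/3$. Applying Hayman's estimate to
$F\circ\chi$, we get $\log^+|F(w)|=O(|w-x|^{-\pi/\theta})$ in
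$\Delta_{\theta'}(x)$ whenever $\pi/3<\theta'<\theta$. Since
$\pi/\theta<3<2\pi/(\pi-\theta')$, the point $x$ is tame.

(ii) If $e^{ix}$ is not a Borel point, then there are a sector $\Sigma$ and a
number $p$ such that the points $z$ where $F\circ\chi$ takes one of two given
values satisfy $\sum(1-|z|)^p<\infty$. By Nevanlinna's second fundamental
theorem for the disc (Chapter 2 of \cite{Ha}), the characteristic $T(r)$ of
$F\circ\chi$ grows at most like a power of $1/(1-r)$. The same is then true of
the logarithm of its maximum modulus. Hence $x$ belongs to one of the
countably many sets
\[
E=\{x:\ \log^+|F(w)|\le ny^{-n}\text{ whenever }
\alpha<\arg(w-x)<\beta\text{ and }y<1/n\},
\]
where $y=\operatorname{Im}w$, $n\in\mathbb N$, and $0<\alpha<\beta<\pi$ are
rational.

It is enough to show that, if $E$ is not porous at $x_0$, then $x_0$ is tame.
We fix $\theta\in(\pi/3,\pi)$ with $n<2\pi/(\pi-\theta)$. For
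$w\in\Delta_\theta(x_0)$, the points $x$ with $\alpha<\arg(w-x)<\beta$ form an
interval of length $y(\cot\alpha-\cot\beta)$ within distance $Cy$ of $x_0$.
When $y$ is small this interval meets $E$. Hence
$\log^+|F(w)|\le ny^{-n}\le C|w-x_0|^{-n}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{cor}]
We may assume that $|S_{N_k}(f,0)|\le1$ on $I$. Since the radius of
convergence is at least $1$, we have $|S_N(f,0)|\le e^{o(N)}$ on
$\overline\DD$, and $S_N(f,0)\to f$ geometrically on compact subsets of $\DD$.
So Theorem \ref{key} applies to $f(e^{iw})$ and $S_{N_k}(f,0)(e^{iw})$. Let
$J$ consist of the points of $I$ that lie strictly between two tame points of
$I$. Then $f$ is bounded near each point of $J$, and $I\setminus J$ contains
at most two tame points. Lemma \ref{val} gives the rest.
\end{proof}

The same proof applies to a general Dirichlet series
$\sum a_ne^{-\lambda_ns}$ that converges absolutely for
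$\operatorname{Re}s>0$, with $\lambda_N$ in the role of $N$. Indeed, its $N$th
partial sum is bounded by $e^{o(\lambda_N)}$ for $\operatorname{Re}s\ge0$, and
the remainder is $O(e^{-\lambda_N\sigma/2})$ for
$\operatorname{Re}s\ge\sigma>0$.

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{ang}]
For the moment let $\Omega$ be arbitrary. Let $I$ be an admissible arc, with
associated compact set $K$, and let $(P_k)$ be given by Lemma \ref{sub}. For
each $n\in\mathbb N$ the functions $nf(\varphi(e^{iw}))$ and
$nP_k(\varphi(e^{iw}))$, with $k$ large, satisfy the hypotheses of Theorem
\ref{key} on an interval corresponding to $I$. (For (c), note that $\varphi$
is bounded near each point of $I$.) If $I$ contained two tame points of
$f\circ\varphi$, then $|f\circ\varphi|$ would have upper limit at most $1/n$
at every point between them, for all $n$. This would give $f\equiv0$. Hence
$I$ contains at most one tame point, and by Lemma \ref{val} both conclusions
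hold on $I$.

If $\Omega$ is a Jordan domain, then $\varphi$ extends to a homeomorphism of
the closures. Any two points of $\TT$ lie in an open arc $I$ with
$\overline I\ne\TT$, and the Jordan arc $\varphi(\overline I)$ is admissible.
So $\TT$ contains at most one tame point, and Lemma \ref{val} applies again.
\end{proof}

It remains to construct the examples. Let $\varphi$ map $\DD$ conformally onto
$\Omega$, let $|\cdot|$ denote normalized arclength measure on $\TT$, and fix
$r_0\in(0,1)$. For a compact set $E\subset\TT$, let $\Gamma(E)$ be the union
over $\zeta\in E$ of the convex hulls of $\{\zeta\}\cup\overline D(0,r_0)$.
This is a compact star-shaped set that meets $\TT$ in $E$. We say that $E$ is
\textit{separated} if it is nowhere dense, $\varphi$ extends continuously to
$\Gamma(E)$, and $\varphi$ never maps two points of $E$ into the same
component of an admissible set.

The use of high powers of $w$ in the next lemma follows Proposition 6 of
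\cite{G14} and the constructions of analytic discs in \cite{BS} and \cite{Po}.

\begin{lemma}\label{step}
Let $E$ be separated, and let $Q$ be a polynomial that omits $0$ and $1$ on
$\varphi(\Gamma(E))$. Let $K$ be admissible, $p$ be a polynomial, and
$r,\eps\in(0,1)$. Then there are a compact set $E'\subset E$ with
$|E\setminus E'|<\eps$, and a polynomial $Q^*$ that omits $0$ and $1$ on
$\varphi(\Gamma(E'))$, such that
\[
|Q^*-Q|<\eps\ \text{ on }\varphi(\overline D(0,r)),\qquad
|Q^*-p|<\eps\ \text{ on }K .
\]
If $E=\{1\}$, we can take $E'=E$.
\end{lemma}

\begin{proof}
Let $\lambda:\DD\to\CC\setminus\{0,1\}$ be a universal covering map. As
$\Gamma=\Gamma(E)$ is contractible, we can write
$Q\circ\varphi=\lambda\circ\psi$, where $\psi:\Gamma\to\DD$ is continuous, and
is holomorphic in the interior.

Given $\zeta\in E$, we choose a closed disc
$B\subset D(p(\varphi(\zeta)),\eps/2)$ that avoids $0$, $1$ and
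$Q(\varphi(\zeta))$. Let $\chi:\DD\to\CC\setminus(B\cup\{0,1\})$ be a
universal covering map with $\chi(0)=Q(\varphi(\zeta))$. Since $\chi$ omits a
disc, it has radial limits almost everywhere, and these equal $0$, $1$ or
$\infty$ only on a null set. Radial limits of a covering map lie on the
boundary of its image, so almost all of them lie on $\partial B$. We lift
$w\mapsto\chi(tw)$ through $\lambda$, where $t<1$ is close to $1$. This gives
a function $\beta_\zeta$, holomorphic near $\overline\DD$, with
$\beta_\zeta(0)=\psi(\zeta)$, together with a compact set $Z_\zeta\subset\TT$
with $|Z_\zeta|>1-\eps$ and a number $\eta_\zeta>0$, such that
\begin{equation}\label{beta}
|\beta_\zeta+a|<1\ \text{ on }\overline\DD,\qquad
|\lambda(\beta_\zeta+a)-p(\varphi(\zeta))|<\eps/2\ \text{ on }Z_\zeta
\end{equation}
whenever $|a|\le2\eta_\zeta$. By a rotation we arrange that $1\in Z_\zeta$.

Since $E$ is totally disconnected, we can partition it into compact sets
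$E_1,\dots,E_n$ and choose points $\zeta_j\in E$ such that
$|\psi-\psi(\zeta_j)|<\eta_j$ and
$|p\circ\varphi-p(\varphi(\zeta_j))|<\eps/4$ on $E_j$. (We abbreviate the
subscript $\zeta_j$ to $j$.) Using Runge's theorem, we choose polynomials
$\rho_j$ that approximate the characteristic functions of the sets $E_j$
closely on $E$, and define
\[
\Psi_m(w)=\psi(w)+\sum_j\rho_j(w)\big(\beta_j(w^m)-\beta_j(0)\big)
\qquad(w\in\Gamma).
\]
If the approximation is close enough, then $|\Psi_m(w)-\beta_j(w^m)|<2\eta_j$
on a neighbourhood of $E_j$ in $\Gamma$ that does not depend on $m$. Also,
$\Psi_m\to\psi$ uniformly on compact subsets of $\Gamma\setminus E$. So, for
large $m$, the functions $F_m=\lambda\circ\Psi_m$ map $\Gamma$ into a fixed
compact subset of $\CC\setminus\{0,1\}$. By (\ref{beta}),
\[
|F_m-p\circ\varphi|<3\eps/4\quad\text{on }
E'=\bigcup_j\{w\in E_j:w^m\in Z_j\}.
\]
As $m\to\infty$ we have $|E'|\to\sum|E_j||Z_j|$, by Fej\'er's lemma, so
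$|E\setminus E'|<\eps$ for large $m$. If $E=\{1\}$, then $E'=E$.

Next, let $\kappa$ be a smooth function that equals $0$ near
$\overline D(0,r)$ and $1$ near $\TT$. Let $c_m$ be the Cauchy transform
solving
$\overline\partial c_m=1_\Gamma\,(F_m-Q\circ\varphi)\,\overline\partial\kappa$.
It is continuous, and $c_m\to0$ uniformly. The function
\[
\widetilde F=Q\circ\varphi+\kappa\,(F_m-Q\circ\varphi)-c_m
\]
is continuous on $\Gamma\cup\overline D(0,r)$ and holomorphic in the interior.
We fix $m$ so large that $\widetilde F$ omits $0$ and $1$ on $\Gamma$, that
$|\widetilde F-Q\circ\varphi|<\eps$ on $\overline D(0,r)$, and that
$|\widetilde F-p\circ\varphi|<\eps$ on $E'$.

Finally, let $A=\varphi(\Gamma(E')\cup\overline D(0,r))$. Single points of
$\partial\Omega$ are admissible, so $\varphi$ is injective on $E$, and $A$ is
homeomorphic to a star-shaped compact set. Further,
$A\cap K\subset\varphi(E')$ meets each component of $K$ in at most one point.
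It therefore embeds in the space of components of $K$, which is compact,
Hausdorff and zero-dimensional. Hence every continuous function on $A\cap K$
extends to a continuous function on $K$ that is constant on components and has
the same supremum norm. The extension can be taken to be integer-valued if the
original function is.

We use this twice. First, we extend $\widetilde F\circ\varphi^{-1}-p$ from
$A\cap K$ to a function $e$ on $K$ with $|e|<\eps$. The function $H$ that
equals $\widetilde F\circ\varphi^{-1}$ on $A$ and $p+e$ on $K$ is continuous
on $A\cup K$. No point of $\varphi(E')$ is interior to $A\cup K$, for
otherwise a relatively open part of $\partial\Omega$ would lie in the totally
disconnected set $A\setminus\Omega=\varphi(E')$. So $H$ is holomorphic in the
interior of $A\cup K$.

Second, recall Borsuk's criterion: a compact plane set has connected
complement if and only if every zero-free continuous function on it has a
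continuous logarithm. Such a function on $A\cup K$ has logarithms on $A$ and
on $K$. On $A\cap K$ they differ by $2\pi i$ times a continuous integer-valued
function, and by extending this to $K$ we can make them agree. Thus $A\cup K$
has connected complement. By Mergelyan's theorem we can take $Q^*$ to be a
sufficiently close polynomial approximation to $H$.
\end{proof}

\begin{lemma}\label{build}
Let $E_0$ be separated, and suppose that $|E_0|>0$ or $E_0=\{1\}$. Then there
are $f\in\UU(\Omega,\xi)$ and a compact set $E\subset E_0$, with $|E|>0$ or
$E=\{1\}$ respectively, such that $f\circ\varphi$ omits $0$ and $1$ in the
interior of $\Gamma(E)$.
\end{lemma}

\begin{proof}
Every admissible set is contained in one from a fixed countable family. For
example, we may remove from $\overline D(0,n)\setminus\Omega$ the open
$1/n$-neighbourhood of a rational polygonal path that joins $\Omega$ to
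$\{|z|>n\}$. Let $((K_n,p_n))$ list the pairs consisting of such a set and a
polynomial with coefficients in $\mathbb Q+i\mathbb Q$, each pair occurring
infinitely often. Let $|\varphi^{-1}(\xi)|<r_n\uparrow1$ $(n\ge1)$.

Starting from $E_0$ and $Q_0=2$, we apply Lemma \ref{step} repeatedly, with
data $K_n,p_n,r_n,\eps_n$, to obtain sets $E_n$ and polynomials $Q_n$. After
each step we choose an integer $m_n\ge\deg Q_n$ larger than its predecessors.
We take $\eps_n<2^{-n}$, with $\eps_n<2^{-n-1}|E_0|$ if $|E_0|>0$. By Cauchy's
estimates we can also take $\eps_n$ so small that
\[
|S_{m_j}(Q_n-Q_{n-1},\xi)|<2^{-n}\quad\text{on }K_j\qquad(j<n).
\]
Then $(Q_n)$ converges locally uniformly on $\Omega$ to a function $f$, and
$|S_{m_j}(f,\xi)-p_j|<2^{1-j}$ on $K_j$. So $f\in\UU(\Omega,\xi)$, and in
particular $f$ is not constant. Hurwitz's theorem now gives the result with
$E=\bigcap E_n$.
\end{proof}

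\begin{proof}[Proof of Proposition \protect\ref{ex}]
We apply Lemma \ref{build} with $\varphi(w)=w$, $E_0=\{1\}$, and $r_0$ so
close to $1$ that $\Gamma(E_0)$ contains the given angle.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{iff}]
The final assertion was established in the proof of Theorem \ref{ang}. Since
the union of the admissible arcs is the union of countably many of them, it
follows that (b) implies (a).

Now suppose that the closed set $Y$ of points lying in no admissible arc has
positive measure. A conformal map has finite angular limits almost everywhere
(see \cite{Pom}). By Egorov's theorem we can therefore find a nowhere dense
compact set $E_0\subset Y$ of positive measure such that $\varphi$ extends
continuously to $\Gamma(E_0)$. We also arrange that $E_0$ contains no endpoint
of a component of $\TT\setminus Y$. By Lemma \ref{build}, condition (a) will
fail if $E_0$ is separated.

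Suppose that distinct points $\zeta_1,\zeta_2\in E_0$ are mapped into the same
component $K_0$ of an admissible set $K$. The crosscut
$\gamma=\varphi([0,\zeta_1)\cup[0,\zeta_2))$ divides $\Omega$ into two domains
$\Omega_1$ and $\Omega_2$. These lie in different components of
$\CC\setminus(\gamma\cup K_0)$. Otherwise some closed curve would miss $K_0$
and cross $\gamma$ exactly once. Its winding numbers about the two ends of
$\gamma$ would then differ, although both ends lie in the connected set $K_0$.
So we may assume that $\Omega_1$ lies in a bounded component.

Since $\CC\setminus K$ is connected, it contains a path from infinity to
$\gamma$, which we stop when it first meets $\gamma$. Apart from its endpoint,
this path lies in the unbounded component of $\CC\setminus(\gamma\cup K_0)$.
It therefore misses the compact set $L=\overline{\Omega}_1\setminus\Omega$.
Hence $\Omega$ lies in the unbounded component of $\CC\setminus L$, and the
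union of $L$ with the bounded components is admissible. Now $L$ contains all
the cluster values of $\varphi$ on one of the two open arcs with endpoints
$\zeta_1$ and $\zeta_2$. This arc is thus admissible, and so is a component of
$\TT\setminus Y$. That contradicts the choice of $E_0$.
\end{proof}

\end{document}
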